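\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\b{\mathfrak{b}}
\def\p{\mathfrak{p}}
\def\L{\mathfrak{L}}
\def\kf{{\tilde f}}

\DeclareMathOperator{\inc}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Demazure modules and the semicanonical basis]{A short proof that
semicanonical bases are compatible with Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20, 17B67}

\begin{abstract}
Savage proved that the semicanonical basis of an integrable highest
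weight module of a symmetric Kac-Moody algebra contains a basis of each
Demazure module, indexed by those irreducible components of Nakajima's
Lagrangian quiver variety which lie in the Demazure quiver variety. We
give a short proof of this theorem. We describe the Demazure quiver
variety by the vanishing of a product of ideals of the path algebra, and
then combine an observation on supports with a triangularity argument.
Kashiwara's theorem on global bases of Demazure modules is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a Kac-Moody algebra with symmetric Cartan matrix, Chevalley
generators $e_i,f_i$ ($i\in I$), positive Borel subalgebra $\b$ and Weyl
group $W=\langle r_i\rangle$. Fix a dominant integral weight $\lambda$,
and write $V(\lambda)$ for the simple module of that highest weight.
Each $w\in W$ determines a line $V(\lambda)_{w\lambda}$, and the
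\emph{Demazure module} is $V_w=U(\b)V(\lambda)_{w\lambda}$. Kashiwara
\cite{Kas93} proved that the quantum analogue of $V_w$ is spanned by
part of the global basis. For a reduced expression
$w=r_{i_l}\cdots r_{i_1}$, this part is indexed by the \emph{Demazure
crystal}
\begin{equation}\label{eq:Bw}
B_w=\{\kf_{i_l}^{n_l}\cdots\kf_{i_1}^{n_1}b_\lambda \mid
n_1,\dots,n_l\ge 0\}\setminus\{0\},
\end{equation}
where $b_\lambda$ is the highest element of the crystal of $V(\lambda)$.

Nakajima \cite{N94} realized $V(\lambda)$ as a space of constructible
functions on a Lagrangian quiver variety $\L$. The set $B$ of
irreducible components of $\L$ is a model of the crystal \cite{S02}, and
it indexes the semicanonical basis $\{g_X\}$. Savage \cite{Sav06} showed
that $\L$ has a single point $T_w$ of weight $w\lambda$, and defined the
\emph{Demazure quiver variety} $\L_w$ to be the set of
subrepresentations of $T_w$. His main result
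\cite[Proposition~6.1 and Theorem~7.1]{Sav06} is that
\begin{equation}\label{eq:main}
V_w=\bigoplus_{X\in B_w}\C g_X,\qquad
B_w=\{X\in B\mid X\subset\L_w\}.
\end{equation}

Savage finds $T_w$ from the dimension formula and the connectedness of
quiver varieties. He describes $B_w$ by following explicit kernels along
the crystal operators, together with a properness argument. He then
obtains one inclusion for $V_w$ from supports, and the other by taking
$\dim V_w=|B_w|$ from Kashiwara's theorem. Baumann \cite{Bau12} later
remarked that the compatibility with Demazure modules can also be
obtained from the analysis in \cite[\S3.2]{Kas93}, once the
semicanonical basis of $U^-(\g)$ is known, from \cite{Lus00}, to be of
canonical type. That remark does not address the description of $B_w$ by
$\L_w$.

Here we prove both halves of \eqref{eq:main} directly. Let $J_i$ be the
ideal of the path algebra spanned by all paths except the trivial one at
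$i$. In place of $\L_w$ we work with
\[
Z_w=\{M\in\L\mid J_{i_1}J_{i_2}\cdots J_{i_l}M=0\}.
\]
This set is visibly closed, and whether $M$ belongs to it depends only
on $J_{i_l}M$. It follows that functions in $V_w$ vanish outside $Z_w$,
and that the components inside $Z_w$ satisfy the recursion
\eqref{eq:Bw}. A triangularity argument produces one independent vector
of $V_w$ for each of these components, so $\dim V_w=|B_w|$ is a
conclusion rather than an input. The equality $Z_w=\L_w$ comes from
adding two framed modules and looking at the weight of the sum. Apart
from elementary Kac-Moody theory, we quote only the three constructions
needed to state \eqref{eq:main}: the action on functions, the basis
$\{g_X\}$ and the operators $\kf_i$. None of them involves $w$.

The ingredients have clear precedents. The triangularity is the one with
which Lusztig constructs the semicanonical basis \cite[\S2]{Lus00}, and
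our point is that his construction never leaves $Z_w$. Induction on a
reduced word is Kashiwara's method \cite{Kas93}. The use of supports is
Savage's, although he applies it to the $e_i$ and we apply it to the
$f_i$. Products of the ideals $J_i$ were studied by Buan, Iyama, Reiten
and Scott \cite{BIRS}, and the corresponding socle series by Geiss,
Leclerc and Schr\"oer \cite{GLS11}. Our sum of framed modules is
suggested by the realization of $\L$ as a variety of submodules of an
injective module, due to Savage and Tingley \cite{ST11}, which we do not
otherwise need.

Sections~\ref{sec:qv} and~\ref{sec:action} fix notation and state the
quoted results. Section~\ref{sec:extremal} treats $Z_w$ and the extremal
weights, Section~\ref{sec:crystal} the Demazure crystal, and
Section~\ref{sec:basis} the semicanonical basis. In
Section~\ref{sec:sl2} we write out the equations of $\L_w$ for
$\widehat{\mathfrak{sl}}_2$.

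%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Lagrangian quiver variety}
\label{sec:qv}

Let $(I,H)$ be the double quiver of the Dynkin graph of $\g$. It has no
loops. An arrow $h$ goes from $\out(h)$ to $\inc(h)$ and has an opposite
arrow $\bar h$. Choose signs with $\sgn(\bar h)=-\sgn(h)$. A module over
the path algebra $A$ of $(I,H)$ is an $I$-graded complex vector space
$M$ with maps $x_h:M_{\out(h)}\to M_{\inc(h)}$. Fix an $I$-graded space
$D$ with $\dim D_i=\langle\alpha_i^\vee,\lambda\rangle$.

\begin{defin}[\cite{N94}]
A \emph{framed module} is a finite-dimensional $A$-module $M$, together
with a graded linear map $t_M:M\to D$, such that all sufficiently long
paths act by zero and
\[
\sum_{\inc(h)=i}\sgn(h)\,x_hx_{\bar h}=0\qquad(i\in I).
\]
It is \emph{stable} if $\ker t_M$ contains no nonzero submodule. Its
weight is $\wt M=\lambda-\sum_i(\dim M_i)\alpha_i$. The
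\emph{Lagrangian quiver variety} $\L(\mu)$ is the variety of isomorphism
classes of stable framed modules of weight $\mu$.
\end{defin}

Thus $\L(\mu)$ is the geometric quotient, by change of basis, of the
variety of stable pairs $(x,t)$ on a fixed graded space. We put
$\L=\bigsqcup_\mu\L(\mu)$ and $B=\bigsqcup_\mu\Irr\L(\mu)$. A submodule
of $M\in\L$, with the restricted framing, is again stable. We write
$N\le M$ if $N$ is isomorphic, as a framed module, to a submodule
of~$M$.

Let $J_i\subset A$ be the two-sided ideal spanned by all paths other
than the trivial path at $i$. The submodule $J_iM$ agrees with $M$ away
from $i$, and
\[
(J_iM)_i=\sum_{\inc(h)=i}x_h(M_{\out(h)}).
\]
Put $\varepsilon_i(M)=\dim M/J_iM$. Let $\mathbb{P}_i(M)$ be the variety
of submodules $N\subset M$ of weight $\wt M+\alpha_i$. These correspond
to the hyperplanes of $M/J_iM$, so $\mathbb{P}_i(M)$ is a projective
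space (possibly empty) of Euler characteristic $\varepsilon_i(M)$. Since
there are no loops, $J_iM$ does not change when $M$ is replaced by such
an $N$:
\begin{equation}\label{eq:key}
J_iN=J_iM,\qquad \varepsilon_i(N)=\varepsilon_i(M)-1
\qquad\text{for } N\in\mathbb{P}_i(M).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Lie algebra action and the crystal operators}
\label{sec:action}

For a constructible function $\phi$ on $\L$, define $F_i\phi$ by
integration with respect to the Euler characteristic:
\begin{equation}\label{eq:F}
(F_i\phi)(M)=\int_{N\in\mathbb{P}_i(M)}\phi(N)\,d\chi .
\end{equation}
Let $\mathbf{1}_0$ be the characteristic function of the zero module,
and $L$ the smallest space of functions that contains $\mathbf{1}_0$ and
is stable under all $F_i$. Let $L_\mu$ consist of the elements of $L$
that vanish outside $\L(\mu)$.

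\begin{prop}[{\cite[Theorem~10.14]{N94}}]\label{prop:rep}
There is a linear isomorphism $V(\lambda)\to L$ which sends a highest
weight vector to $\mathbf{1}_0$, intertwines $f_i$ with $F_i$, and maps
$V(\lambda)_\mu$ onto $L_\mu$.
\end{prop}

We identify $V(\lambda)$ with $L$. For $X\in B$, let $\rho_X(\phi)$ be
the value that $\phi$ takes on a dense open subset of $X$. The next
result is \cite[Proposition~10.15]{N94}; for arbitrary symmetric type
see also \cite{KS97,Lus00,S02}.

\begin{prop}\label{prop:basis}
For every $\mu$, the map $L_\mu\to\C^{\Irr\L(\mu)}$,
$\phi\mapsto(\rho_X(\phi))_X$, is bijective.
\end{prop}

The \emph{semicanonical basis} $\{g_X\}_{X\in B}$ of $L$ is defined by
$\rho_Y(g_X)=\delta_{XY}$, so that $\phi=\sum_X\rho_X(\phi)g_X$ for
$\phi\in L$. The proposition also shows that $\L(\mu)$ is nonempty
exactly when $\mu$ is a weight of $V(\lambda)$.

Now fix $i\in I$. For $X\in B$, let $\varepsilon_i(X)$ be the minimum of
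$\varepsilon_i$ on $X$, and $X^\circ$ the dense open subset of $X$ on
which it is attained.

\begin{prop}[{\cite[\S\S4.2--4.4]{S02}}]\label{prop:ops}
Let $X\in B$ and $c=\varepsilon_i(X)$.
\begin{enumerate}
\item The map $M\mapsto J_iM$ is a dominant morphism from $X^\circ$ to a
component $\bar X\in B$. The pair $(\bar X,c)$ determines $X$.
\item Define $\kf_iX$ to be the component with pair $(\bar X,c+1)$ if
there is one, and $0$ otherwise. Then $X=\kf_i^{\,c}\bar X$.
\end{enumerate}
\end{prop}

These operators identify $B$ with the crystal of $V(\lambda)$
\cite[Theorem~4.6.4]{S02}, with $b_\lambda$ corresponding to the point
$\L(\lambda)$. As in \cite{Sav06}, the subset $B_w\subset B$ is given by
\eqref{eq:Bw}. We use nothing about it except this formula.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Extremal weights and the Demazure quiver variety}
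\label{sec:extremal}

From now on, fix a reduced expression $w=r_{i_l}\cdots r_{i_1}$. When
$l>0$ we write
\[
i=i_l,\qquad w'=r_{i_{l-1}}\cdots r_{i_1},
\]
and $\bar X$ always refers to this vertex $i$.

\begin{defin}
Let $Z_w=\{M\in\L\mid J_{i_1}J_{i_2}\cdots J_{i_l}M=0\}$.
\end{defin}

The condition says that certain paths act by zero. Hence $Z_w$ is
closed, and the condition passes to submodules, quotients and direct
sums. By definition,
\begin{equation}\label{eq:rec}
M\in Z_w\iff J_iM\in Z_{w'},
\end{equation}
and in particular $Z_{w'}\subset Z_w$.

Lemma~\ref{lem:support}, Propositions~\ref{prop:extremal}
and~\ref{prop:crystal} and Theorem~\ref{thm:main} are each proved by
induction on $l$. For $l=0$ they are clear, since then
$Z_w=\{0\}=\L(\lambda)$, $B_w=\{\L(\lambda)\}$ and $V_w=\C\mathbf{1}_0$.
So we assume $l>0$ in the proofs. We begin with a classical lemma
(cf.\ \cite[\S3.2]{Kas93}).

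\begin{lem}\label{lem:classical}
For $k>0$, $w\lambda-k\alpha_i$ is not a weight of $V(\lambda)$.
Moreover, $V_w=\sum_{n\ge0}f_i^nV_{w'}$.
\end{lem}

\begin{proof}
The root $\beta=(w')^{-1}\alpha_i$ is positive, so $\lambda+k\beta$ is
not a weight. Hence neither are its images $w'\lambda+k\alpha_i$ under
$w'$ and $w\lambda-k\alpha_i$ under $w$. Nonzero vectors $u'$ and $u$ of
weights $w'\lambda$ and $w\lambda=r_iw'\lambda$ are therefore highest
and lowest vectors of one simple module for the $\mathfrak{sl}_2$
generated by $e_i$ and $f_i$. Let $\p=\b\oplus\C f_i$. The PBW theorem
gives $U(\p)=U(\b)\C[f_i]=\C[f_i]U(\b)$, and $f_iu=0$, so
\[
V_w=U(\b)u=U(\p)u=U(\p)u'=\C[f_i]V_{w'}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:support}
We have
\[
V_w\subset\{\phi\in L\mid \phi=0\text{ outside }Z_w\}
\subset\bigoplus_{X\subset Z_w}\C g_X .
\]
\end{lem}

\begin{proof}
If $M\notin Z_w$, then no $N\in\mathbb{P}_i(M)$ lies in $Z_w$, by
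\eqref{eq:key} and \eqref{eq:rec}. So $F_i$ preserves the middle space.
That space contains $V_{w'}$ by induction, and hence contains $V_w$ by
Lemma~\ref{lem:classical}. If $X\not\subset Z_w$, then $X\setminus Z_w$
is open and dense in $X$, so $\rho_X$ vanishes on the middle space. This
gives the second inclusion.
\end{proof}

\begin{prop}\label{prop:extremal}
The variety $\L(w\lambda)$ is a single point $T_w$, and $Z_w$ equals the
Demazure quiver variety $\L_w=\{M\in\L\mid M\le T_w\}$.
\end{prop}

\begin{proof}
For each component $X$ of $\L(w\lambda)$ we have
$g_X\in V(\lambda)_{w\lambda}\subset V_w$, so $X\subset Z_w$ by
Lemma~\ref{lem:support}. Thus $\emptyset\ne\L(w\lambda)\subset Z_w$.
Choose $T\in\L(w\lambda)$. Every $M\le T$ lies in $Z_w$.

Conversely, let $M\in Z_w$. Frame $M\oplus T$ by $t_M+t_T$, let $K$ be
the largest submodule in the kernel of this map, and put
$P=(M\oplus T)/K$. Then $P$ is stable and lies in $Z_w$. Since $M$ and
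$T$ are stable, each meets $K$ trivially, so $M\le P$ and $T\le P$. By
\eqref{eq:rec} and induction, $J_iP\le T_{w'}$. As
$w\lambda-w'\lambda\in\Z\alpha_i$, we get for all $j\ne i$
\[
\dim T_j\le\dim P_j=\dim(J_iP)_j\le\dim(T_{w'})_j=\dim T_j .
\]
Hence $\wt P=w\lambda-k\alpha_i$ for some $k\ge0$. This is a weight of
$V(\lambda)$, so $k=0$ by Lemma~\ref{lem:classical}. Therefore
$P\cong T$ and $M\le T$.

Finally, any $M\in\L(w\lambda)$ lies in $Z_w$, so $M\le T$, and
$M\cong T$ because the dimensions agree.
\end{proof}

\begin{rem*}
Savage also shows that no other $\L(\mu)$ is a point. This plays no part
in \eqref{eq:main}, but it too is quick. A nonempty $\L(\mu)$ has
dimension $\frac12((\lambda,\lambda)-(\mu,\mu))$ \cite{N98}, and for a
weight $\mu$ of $V(\lambda)$ this vanishes only if $\mu\in W\lambda$
\cite[Proposition~11.4(a)]{Kac}.
\end{rem*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

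\section{The components in the Demazure crystal}
\label{sec:crystal}

The set $X^\circ$ is dense in $X$, its image under $M\mapsto J_iM$ is
dense in $\bar X$, and $Z_w$ and $Z_{w'}$ are closed. So \eqref{eq:rec}
gives
\begin{equation}\label{eq:recX}
X\subset Z_w\iff\bar X\subset Z_{w'}\qquad(X\in B).
\end{equation}

\begin{prop}\label{prop:crystal}
A component $X\in B$ belongs to $B_w$ if and only if $X\subset Z_w$.
\end{prop}

\begin{proof}
If $X\subset Z_w$, then $\bar X\in B_{w'}$ by \eqref{eq:recX} and
induction, so $X=\kf_i^{\,\varepsilon_i(X)}\bar X\in B_w$. Conversely,
let $X=\kf_i^{\,n}Y$ with $Y\in B_{w'}$. By induction
$Y\subset Z_{w'}\subset Z_w$. Since $\bar X=\bar Y$, two applications of
\eqref{eq:recX} give $X\subset Z_w$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The semicanonical basis of a Demazure module}
\label{sec:basis}

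The following lemma is Lusztig's triangularity, in the framed setting.

\begin{lem}\label{lem:triangular}
Let $X\in B$, $c=\varepsilon_i(X)$ and
$p_X=\frac{1}{c!}F_i^{\,c}g_{\bar X}$. Then $\rho_Y(p_X)=\delta_{XY}$
for all $Y\in B$ with $\varepsilon_i(Y)\le c$.
\end{lem}

\begin{proof}
For any $\phi\in L$ and $n\ge0$ we have
\[
(F_i^{\,n}\phi)(M)=
\begin{cases}
0&\text{if }\varepsilon_i(M)<n,\\
n!\,\phi(J_iM)&\text{if }\varepsilon_i(M)=n.
\end{cases}
\]
Indeed, this is clear for $n=0$, and it passes from $n-1$ to $n$ by
\eqref{eq:F}, \eqref{eq:key} and
$\chi(\mathbb{P}_i(M))=\varepsilon_i(M)$. Take $\phi=g_{\bar X}$, $n=c$
and $M$ generic in $Y$. If $\varepsilon_i(Y)<c$, we get $\rho_Y(p_X)=0$.
If $\varepsilon_i(Y)=c$, Proposition~\ref{prop:ops}(1) gives
$\rho_Y(p_X)=\rho_{\bar Y}(g_{\bar X})=\delta_{\bar X\bar Y}
=\delta_{XY}$.
\end{proof}

\begin{theo}\label{thm:main}
For every $w\in W$, we have $B_w=\{X\in B\mid X\subset\L_w\}$ and
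\[
V_w=\{\phi\in L\mid\phi=0\text{ outside }\L_w\}
=\bigoplus_{X\in B_w}\C g_X .
\]
\end{theo}

\begin{proof}
By Proposition~\ref{prop:extremal} we may replace $\L_w$ by $Z_w$, and
the first assertion is then Proposition~\ref{prop:crystal}. It remains
to show that the inclusions of Lemma~\ref{lem:support} are equalities.

Let $X\subset Z_w$. Then $\bar X\subset Z_{w'}$ by \eqref{eq:recX}, so
$g_{\bar X}\in V_{w'}$ by induction, and $p_X\in V_w$ by
Lemma~\ref{lem:classical}. The vectors $p_X$ are linearly independent:
given a nontrivial relation $\sum a_Xp_X=0$, choose $Y$ with $a_Y\ne0$
and $\varepsilon_i(Y)$ minimal, and apply $\rho_Y$ to get $a_Y=0$ from
Lemma~\ref{lem:triangular}. Since $p_X$ and $g_X$ have the same weight,
each weight space of $V_w$ has dimension at least that of the
corresponding weight space of $\bigoplus_{X\subset Z_w}\C g_X$. These
dimensions are finite, so the inclusions are equalities.
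\end{proof}

This proves \eqref{eq:main}. It also shows that $Z_w$ and $B_w$ do not
depend on the reduced expression, which we have nowhere assumed.
Proposition~\ref{prop:extremal} served only to rename $Z_w$; the
equality $V_w=\bigoplus_{X\in B_w}\C g_X$ does not depend on it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Equations for $\widehat{\mathfrak{sl}}_2$}
\label{sec:sl2}

The equality $\L_w=Z_w$ provides equations for the Demazure quiver
variety in every type. They are especially simple for
$\g=\widehat{\mathfrak{sl}}_2$, where $I=\{0,1\}$ and the letters of a
reduced word alternate.

\begin{cor}
Let $\g=\widehat{\mathfrak{sl}}_2$ and $l\ge1$. A point $M\in\L$ lies in
$\L_w$ if and only if every path of length $l-1$ starting at the vertex
$1-i_l$ acts by zero on $M$.
\end{cor}

\begin{proof}
Let $M^{(k)}$ be the sum of the images of the paths of length $k$
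starting at $1-i_l$. Then $J_{i_l}M=M^{(0)}\oplus M^{(1)}$, and each
further ideal in the product turns $M^{(k-1)}\oplus M^{(k)}$ into
$M^{(k)}\oplus M^{(k+1)}$. Thus
$J_{i_1}\cdots J_{i_l}M=M^{(l-1)}\oplus M^{(l)}$, which vanishes exactly
when $M^{(l-1)}$ does.
\end{proof}

\begin{rem*}
When $D_0$ and $D_1$ are both nonzero, Theorem~9.1 in the arXiv version
of \cite{Sav06} asks only that all paths of length $l$ act by zero. This
is necessary but not sufficient. For $w=r_1$, the simple module at the
vertex $0$, with a nonzero framing, satisfies that condition, but it
does not embed in $T_{r_1}$, which is concentrated at the vertex $1$.
The discrepancy has no bearing on \eqref{eq:main}.
\end{rem*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
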